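\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RG}{R\underline{\Gamma}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\reg}{reg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
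\newtheorem{example}[theorem]{Example}

\title{Collineation varieties of tensors of arbitrary format}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-th collineation variety of a tensor is parameterized by the $k\times k$ minors of the associated matrix of linear forms. For pencils of matrices, Gesmundo and Keneshlou proved that it is the projection of a Veronese curve from the span of the base scheme. We extend this theorem to linear spaces of any dimension, under sharp bounds on the loci defined by the larger minors. In particular, all collineation varieties of a space of matrices of constant rank are Veronese varieties. We give explicit descriptions for nets and webs of matrices of any size. Finally, we characterize all collineation varieties by linear syzygies, and we prove that they are rational.
\end{abstract}

\maketitle

\section{Introduction}

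Outside a few small formats, tensors have no normal forms, and one studies their orbits through varieties attached to them. A tensor $T\in\bbC^{n_1}\otimes\bbC^{n_2}\otimes\bbC^{n_3}$ is an $n_2\times n_3$ matrix of linear forms in $n_1$ variables. Its minors of size $k$ define a rational map on $\bbP^{n_1-1}$, with base scheme $B_k(T)$. The closed image $\scrC_k(T)$ is the \emph{$k$-th collineation variety} of $T$. It was introduced by Gesmundo and Keneshlou \cite{GK}, following the study of characteristic numbers of tensors in \cite{CM}.

The main theorem of \cite{GK} concerns pencils, that is $n_1=2$. The minors span all forms of degree $k$ vanishing on $B_k(T)$, so that $\scrC_k(T)$ is the rational normal curve of degree $k-\deg B_k(T)$. The same paper lists the varieties $\scrC_2(T)$ for the formats $3\times2\times n$ and $3\times3\times3$. These results rely on normal forms. The authors ask which varieties arise in general, and whether they are always rational.

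In this work we allow arbitrary formats. Let $r$ be the maximal rank of a matrix in the linear space defined by $T$.
\begin{itemize}
\item We extend the theorem on pencils to every $n_1$. Suppose $\dim B_{k+q}(T)<2q$ for $1\le q\le r-k$. If $B_k(T)$ is empty, then the minors span all forms of degree $k$. If $B_k(T)$ is finite and $r\ge\min\{n_2,n_3,k+\lfloor n_1/2\rfloor-1\}$, then they span all forms of degree $k$ vanishing on $B_k(T)$. See Theorem \ref{thm: main}. None of the bounds $2q$ can be increased, see Proposition \ref{prop: sharp}.
\item For nets ($n_1=3$) of matrices of any size, finiteness of $B_k(T)$ is the only hypothesis needed, and $\scrC_2(T)$ is always one of eight varieties of minimal degree. For webs ($n_1=4$) with empty base scheme, we compute exactly how many forms the minors miss. See Theorems \ref{thm: nets} and \ref{thm: webs}.
\item With no hypothesis at all, a projective variety is a collineation variety if and only if it has a parameterization whose linear syzygies have maximal rank. Every collineation variety is rational. See Theorem \ref{thm: characterization}.
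\end{itemize}

The closest earlier result outside \cite{GK} is the restriction theorem of Eisenbud, Green, Hulek and Popescu \cite[Thms.~1.1, 1.2, Rem.~1.5]{EGHP}, whose hypercohomology method we follow. Applied to Lascoux's resolution \cite{Las}, which is linear for three steps, it yields the case $n_1\le3$ of Theorem \ref{thm: main}. It also yields the case of maximal minors, where the whole resolution is linear; see \cite{BCV} for more on that case. For other minors, linearity stops at the fourth step. To go further, we use the homology of the linear strand, computed by Akin and Weyman \cite{AW}, and we prove that an equivariant obstruction class vanishes. Non-exact linear complexes are also central to Yang's proof of the Eisenbud--Huneke--Ulrich conjecture \cite{Yang}. Minors of diagonal matrices are treated in \cite{BTX}, and finer invariants of pencils in \cite{GGK}.

\section{Preliminaries}\label{sec: preliminaries}

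Let $V_1,V_2,V_3$ be complex vector spaces of dimensions $n_1\ge2$, $n_2$, $n_3$. Set $W=V_2\otimes V_3$, $S=\Sym V_1$ and $P=\bbP V_1^*$. We regard $T\in V_1\otimes W$ as a linear map $V_1^*\to W$, or as a matrix with entries in $S_1$, and we let $r$ be the maximal rank of its values. We do not assume that $T$ is concise.

Let $I_j(T)\subseteq S$ be the ideal of minors of size $j$ and let $B_j(T)\subseteq P$ be the scheme that it defines. The empty scheme counts as finite. We write $I(B)$ and $\cI_B$ for the saturated ideal and the ideal sheaf of a subscheme $B$. Throughout, $1\le k\le r$.

\subsection{The center of projection}
Let $L=I_k(T)_k$ be the span of the minors of size $k$. The variety $\scrC_k(T)$ is the closed image of $\mu_{k,T}:P\dashrightarrow\bbP L^*$; thus we always consider it inside its linear span. It is the projection of the Veronese variety $\nu_k(P)\subseteq\bbP S^kV_1^*$ from $\bbP L^\perp$. This center contains the span of $\nu_k(B_k(T))$, with equality if and only if $L=I(B_k(T))_k$; see \cite[Sec.~2.1]{GK}.

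\subsection{The linear strand of a determinantal ideal}
Let $R=\bbC[W]$ and $G=\GL(V_2)\times\GL(V_3)$. For $q\ge0$, let $J_q\subseteq R$ be the smallest $G$-stable ideal containing the $(q+1)$-th powers of the minors of size $k+q$. Its zero set consists of the matrices of rank less than $k+q$. In particular, $J_0$ is the ideal of minors of size $k$, and $J_q=0$ if $k+q>\min\{n_2,n_3\}$. We use the following description of the complex denoted $X^{k\times1}$ in the references.

\begin{theorem}[{\cite[Thm.~2]{AW}, see also \cite[Sec.~2.3]{RW}}]\label{thm: AW}
There is a finite $G$-equivariant complex $\bX:\ \cdots\to\bX_1\to\bX_0$ of graded free $R$-modules, with $\bX_i\simeq R(-k-i)^{b_i}$, such that
\[
H_{2q}(\bX)\simeq J_q\qquad\text{and}\qquad H_{2q+1}(\bX)=0\qquad\text{for all }q\ge0,
\]
as equivariant graded modules.
\end{theorem}

From now on degrees of complexes are cohomological, so $\bX_i$ is in degree $-i$. Let $\bY=\tau^{<0}\bX$. It is an iterated extension of the complexes $J_q[2q]$ with $q\ge1$, and there is an exact triangle
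\begin{equation}\label{eqn: triangle}
\bY\longrightarrow\bX\longrightarrow J_0\longrightarrow\bY[1].
\end{equation}
For a complex $\bF$ of graded $R$-modules, let $\bF_P$ be the complex of sheaves on $P$ associated to $\bF\otimes^{\mathbf L}_RS$, where $R\to S$ is given by $T$. Equivalently, we take the derived pullback to $V_1^*\setminus\{0\}$ and descend it to $P$.

We often use the following consequence of Grothendieck's vanishing theorem. Suppose that the cohomology sheaves of a complex $\mathbf K$ on $P$ lie in degrees at most $-m$ and are supported on a closed set of dimension at most $d$. Then
\begin{equation}\label{eqn: vanishing}
\bbH^i(P,\mathbf K)=0\qquad\text{for }i>d-m.
\end{equation}

\begin{lemma}\label{lemma: obstruction}
Suppose that $B=B_k(T)$ is finite.
\begin{enumerate}[(i)]
\item For $j\ge k$, the space $I(B)_j/I_k(T)_j$ is a quotient of $\bbH^1(\bY_P(j))$.
\item The space $H^1(\cI_B(k-1))$ embeds in $\bbH^2(\bY_P(k-1))$.
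\item If $B=\emptyset$, then $(J_0)_P=\cO_P$. In this case, let $\xi_P\in\bbH^1(\bY_P)$ be the image of $1$ under the connecting map of \eqref{eqn: triangle}. Then the following sequence is exact:
\[
0\longrightarrow L\longrightarrow S_k\xrightarrow{\ \cdot\,\xi_P\ }\bbH^1(\bY_P(k))\longrightarrow0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=\dim P$. The term of $\bX_P(j)$ in degree $-i$ is a sum of copies of $\cO_P(j-k-i)$. Its only higher cohomology is $H^e$, which vanishes unless $i\ge e+1+j-k$. So higher cohomology contributes to $\bbH^\bullet(\bX_P(j))$ only in degrees $e-i\le k-j-1$. It follows that $\bbH^1(\bX_P(j))=0$ for $j\ge k-1$, and that $(\bX_0\otimes_RS)_j$ surjects onto $\bbH^0(\bX_P(j))$ for $j\ge k$. Hence, for $j\ge k$, the image of $\bbH^0(\bX_P(j))$ in $S_j$ is $I_k(T)_j$, and we have exact sequences
\begin{gather*}
\bbH^0(\bX_P(j))\to\bbH^0((J_0)_P(j))\to\bbH^1(\bY_P(j))\to0,\\
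0\to\bbH^1((J_0)_P(k-1))\to\bbH^2(\bY_P(k-1)).
\end{gather*}
The connecting maps are $S$-linear, so the first sequence gives (iii).

Complete the natural map to a triangle $\mathbf K\to(J_0)_P\to\cI_B$. This map is surjective on the cohomology sheaf of degree $0$ and is an isomorphism outside $B$. So the cohomology sheaves of $\mathbf K$ lie in degrees at most $0$ and have finite support. By \eqref{eqn: vanishing}, the map $\bbH^i((J_0)_P(j))\to H^i(\cI_B(j))$ is surjective for $i=0$ and bijective for $i=1$. This gives (i) and (ii).
\end{proof}

\section{Linear spaces of any dimension}\label{sec: main}

Our main result is the following.

\begin{theorem}\label{thm: main}
Let $T\in V_1\otimes V_2\otimes V_3$, let $r$ be the maximal rank in $T(V_1^*)$, and let $1\le k\le r$. Suppose that
\begin{equation}\label{eqn: hypothesis}
\dim B_{k+q}(T)<2q\qquad\text{for }1\le q\le r-k,
\end{equation}
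and that $B=B_k(T)$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $B$ is empty;
\item $B$ is finite and $r\ge\min\{n_2,\,n_3,\,k+\lfloor n_1/2\rfloor-1\}$.
\end{enumerate}
Then $I_k(T)=I(B)_{\ge k}$, this ideal has a linear resolution, and $B$ imposes independent conditions on forms of degree $k-1$. In particular, $\scrC_k(T)$ is the projection of $\nu_k(P)$ from the span of $\nu_k(B)$, and it spans a projective space of dimension $\binom{n_1+k-1}{k}-\deg B-1$.
\end{theorem}

For $q\le r-k$ we have $\dim B_{k+q}(T)\le n_1-2$, so \eqref{eqn: hypothesis} is automatic when $q\ge\lfloor n_1/2\rfloor$. If $n_1\le3$, the only hypothesis left is that $B$ is finite, and for $n_1=2$ we recover \cite[Thm.~3.1]{GK}. The inequality in (b) holds whenever $T(V_1^*)$ contains a matrix of full rank.

Case (b) follows quickly from Section \ref{sec: preliminaries}. Case (a) includes spaces of bounded rank and requires two technical lemmas.

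\begin{proof}[Proof of Theorem \ref{thm: main} in case (b)]
Let $j\ge0$. We claim that $\bbH^i((J_q)_P(j))=0$ for $q\ge1$ and $i\ge2q+1$. If $q\ge\lfloor n_1/2\rfloor$, then $i>\dim P$ and \eqref{eqn: vanishing} applies. If $k+q>\min\{n_2,n_3\}$, then $J_q=0$. In the remaining cases $q\le r-k$, by (b). The complex $(R/J_q)_P$ lies in degrees at most $0$ and is supported on $B_{k+q}(T)$. By \eqref{eqn: vanishing} and \eqref{eqn: hypothesis}, the first term of the exact sequence
\[
\bbH^{i-1}((R/J_q)_P(j))\to\bbH^i((J_q)_P(j))\to H^i(\cO_P(j))
\]
vanishes. So does the last term, and the claim follows.

Since $\bY$ is an iterated extension of the $J_q[2q]$, we obtain $\bbH^i(\bY_P(j))=0$ for all $i\ge1$. Lemma \ref{lemma: obstruction} gives $I_k(T)=I(B)_{\ge k}$ and $H^1(\cI_B(k-1))=0$. As $B$ is finite, $\cI_B$ is then $k$-regular, so $I(B)_{\ge k}$ has a linear resolution.
\end{proof}

\subsection{Spaces of bounded rank}
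In case (a) we show that $\xi_P=0$. This class is pulled back from an invariant class on a determinantal variety. We compare that variety with an affine slice, on which the class is zero, one orbit at a time. The alternation of truncations and local cohomology is modeled on the construction of perverse coherent sheaves \cite{AB}.

Let $D_s\subseteq W$ be the variety of matrices of rank at most $s$, and let $O_s=D_s\setminus D_{s-1}$. Fix bases of $V_2$ and $V_3$. For $k\le s\le r$, set
\[
Z_s=D_r\setminus D_{s-1},\qquad A_s=\diag(1_s,0),\qquad\Sigma_s=\{\diag(1_s,N):N\in\bbC^{n_2-s}\otimes\bbC^{n_3-s}\},
\]
and write $Z=Z_k$. A prime denotes intersection with $\Sigma_k$. The group $G'=\GL_{n_2-k}\times\GL_{n_3-k}\subseteq G$ acts on $Z'_s$, and acts transitively on $O'_s$. Note that $Z'=D_r\cap\Sigma_k$ is affine.

The action map $G\times\Sigma_s\to W$ is smooth, because row and column operations give all first order variations of the first $s$ rows and columns. By flat base change, restriction to $\Sigma_s$ is exact on $G$-equivariant quasi-coherent sheaves, and it commutes with $\Tor$ and with local cohomology along the $D_j$. We work in the bounded equivariant derived category of quasi-coherent sheaves. Taking invariants under $G$ or $G'$ is exact, since these groups are reductive.

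Write $V_2=E\oplus C_2$ and $V_3=E^*\oplus C_3$, so that $A_s$ is the identity of $E$ and $\Sigma_s=A_s+C_2\otimes C_3$. The stabilizer of $A_s$ in $G$ is $H=H_0\ltimes\fu$, where
\[
H_0=\GL(E)\times\GL(C_2)\times\GL(C_3),\qquad\fu=\Hom(C_2,E)\oplus\Hom(C_3,E^*),
\]
and $\fu$ is a vector group. An equivariant coherent sheaf $\cN$ on $O_s$ is a vector bundle, determined by its fiber $N$ at $A_s$ as a representation of $H$. If $N$ is irreducible, then $\fu$ acts trivially on it. In this case Frobenius reciprocity and the Hochschild--Serre spectral sequence \cite[Part I, Ch.~4--6]{Jan} give
\begin{equation}\label{eqn: homogeneous}
H^i(O_s,\cN)^G=H^i(H,N)=(\Lambda^i\fu^*\otimes N)^{H_0}.
\end{equation}
The same formula computes $H^i(O'_s,\cN)^{G'}$ in terms of $H\cap G'=H_0'\ltimes\fu'$. This group is obtained by replacing $E=\bbC^k\oplus E'$ with $E'$. Restriction from $O_s$ to $O'_s$ is induced by the inclusion $\fu'\subseteq\fu$.

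Let $\bY_Z=\bY\otimes^{\mathbf L}\cO_Z$. The first lemma deals with the open orbit $O_r\subseteq Z$.

\begin{lemma}\label{lemma: open orbit}
We have $\bbH^1(O_r,\bY_Z)^G=0$ and $\bbH^0(O'_r,\bY_Z)^{G'}=0$.
\end{lemma}
\begin{proof}
Take $s=r$. Consider the one-parameter subgroup of $H_0'$ acting with weight $0$ on $E$ and weight $-1$ on $C_2$ and $C_3$. It acts with weight $-i$ on $\Lambda^i\fu^*$ and $\Lambda^i\fu'^*$, and with weight $2$ on the variables of the polynomial ring $Q=\bbC[\Sigma_r]=\bbC[C_2\otimes C_3]$.

The cohomology sheaf of $\bY_Z|_{O_r}$ in degree $-j$ is a vector bundle with fiber $N_j=\Tor_j^Q(\bY|_{\Sigma_r},\bbC)$. Apply \eqref{eqn: homogeneous} to the composition factors of $N_j$. By the hypercohomology spectral sequence, it suffices to show that neither $j$ nor $j+1$ is a weight of $N_j$.

Restriction to $\Sigma_r$ is exact, so $\bY|_{\Sigma_r}$ is an iterated extension of the complexes $(J_qQ)[2q]$. Hence every weight of $N_j$ occurs in some $\Tor_i^Q(J_qQ,\bbC)$ with $q\ge1$ and $2q+i=j$. If $k+q\le r$, then $J_qQ=Q$ and the only possible weight is $0<j$. If $k+q>r$, then the minors of size $k+q$ vanish on $O_r$, so $J_qQ$ is generated in degrees at least $q+1$. Its $i$-th syzygies have degree at least $q+1+i$, and therefore weight at least $2(q+1+i)\ge j+2$.
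\end{proof}

For each $s$, the subgroup $\GL(E)\subseteq H_0$ fixes $\Sigma_s$ pointwise. Call an equivariant complex on $Z$ \emph{admissible} if, for all $k\le s\le r$, this subgroup acts trivially on the restrictions of its cohomology sheaves to $\Sigma_s\cap Z$. By the properties of restriction recorded above, admissibility is preserved by truncations, by cones and by the local cohomology functors $\RG_{D_j}$. The complex $\bY_Z$ is admissible, because $\GL(E)$ acts trivially on $\cO_{\Sigma_s}$, hence on its ideals and quotients, hence on their $\Tor$ sheaves.

\begin{lemma}\label{lemma: comparison}
Let $s=k+t$ with $0\le t\le r-k$. Let $\bF$ be an admissible complex whose cohomology sheaves are supported on $D_s$ and lie in degrees at least $-2t$. Then the restriction map
\[
\bbH^i(Z_s,\bF)^G\longrightarrow\bbH^i(Z'_s,\bF)^{G'}
\]
is bijective for $i\le0$ and injective for $i=1$.
\end{lemma}
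\begin{proof}
Let $\cN$ be an equivariant quasi-coherent sheaf on $Z_s$, supported on $O_s$, such that $\GL(E)$ acts trivially on $\cN|_{\Sigma_s}$. By truncation triangles and the five lemma, it suffices to show that restriction on $H^i(\cN)^G$ is bijective for $i\le2t$ and injective for $i=2t+1$. This property is stable under extensions and filtered unions. Now $\cN$ is the union of its equivariant coherent subsheaves, and each of these has a finite filtration by irreducible homogeneous bundles on $O_s$. So we may assume that $\cN$ is such a bundle, and that $\GL(E)$ acts trivially on its fiber $N$.

By \eqref{eqn: homogeneous}, it is then enough to prove that $(\Lambda^i\fu^*)^{\GL(E)}\to(\Lambda^i\fu'^*)^{\GL(E')}$ is bijective for $i\le2t+1$. By Cauchy's formula,
\[
(\Lambda^i\fu^*)^{\GL(E)}=\bigoplus_{2|\lambda|=i}S_{\lambda^\top}C_2\otimes S_{\lambda^\top}C_3\otimes(S_\lambda E^*\otimes S_\lambda E)^{\GL(E)},
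\]
and similarly for $E'$. The last factor is spanned by the identity of $S_\lambda E$, which restricts to the identity of $S_\lambda E'$. If $i\le2t+1$, then $|\lambda|\le t=\dim E'$, so both identities are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} in case (a)]
Since $B_k(T)$ is empty, $T$ maps $V_1^*\setminus\{0\}$ into $Z$. The group $G$ contains the scalars. Therefore an equivariant complex $\bF$ on $Z$ has a derived pullback $\bF_P$ on $P$, and a class $\eta\in\bbH^1(Z,\bF)^G$ has a pullback $\eta_P\in\bbH^1(P,\bF_P)$. We prove the following by induction on $s=k-1,\dots,r-1$.

\smallskip\noindent
\emph{Claim.} Let $\bF$ be admissible, with cohomology sheaves supported on $D_s$. If $\eta\in\bbH^1(Z,\bF)^G$ restricts to zero on $Z'$, then $\eta_P=0$.
\smallskip

For $s=k-1$ we have $\bF=0$. Let $s=k+t$ with $t\ge0$. The complex $(\tau^{<-2t}\bF)_P$ lies in degrees at most $-(2t+1)$ and is supported on $B_{k+t+1}(T)$. This scheme has dimension at most $2t+1$, by \eqref{eqn: hypothesis} with $q=t+1\le r-k$. By \eqref{eqn: vanishing}, the complex has no $\bbH^1$, so $\bbH^1(\bF_P)\to\bbH^1((\tau^{\ge-2t}\bF)_P)$ is injective. We may therefore replace $\bF$ with $\tau^{\ge-2t}\bF$ and $\eta$ with its image.

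Put $\bF_1=\RG_{D_{s-1}}\bF$. There is a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
\bbH^0(Z_s,\bF)^G&\to&\bbH^1(Z,\bF_1)^G&\to&\bbH^1(Z,\bF)^G&\to&\bbH^1(Z_s,\bF)^G\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\bbH^0(Z'_s,\bF)^{G'}&\to&\bbH^1(Z',\bF_1)^{G'}&\to&\bbH^1(Z',\bF)^{G'}&\to&\bbH^1(Z'_s,\bF)^{G'}.
\end{array}
\]
By Lemma \ref{lemma: comparison}, the last vertical map is injective, so $\eta$ lifts to a class $\eta_1\in\bbH^1(Z,\bF_1)^G$. The restriction of $\eta_1$ to $Z'$ comes from $\bbH^0(Z'_s,\bF)^{G'}$. The first vertical map is surjective, so we can modify $\eta_1$ to make this restriction zero. By induction $(\eta_1)_P=0$, hence $\eta_P=0$. The claim is proved.

The ideal $J_0$ is trivial outside $D_{k-1}$. So the connecting map of \eqref{eqn: triangle} sends $1$ to a class $\xi\in\bbH^1(Z,\bY_Z)^G$, whose pullback is the class $\xi_P$ of Lemma \ref{lemma: obstruction}. Let $\bF=\RG_{D_{r-1}}\bY_Z$. By Lemma \ref{lemma: open orbit}, $\xi$ vanishes on $O_r$, so it lifts to some $\eta\in\bbH^1(Z,\bF)^G$. Consider the exact sequence
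\[
\bbH^0(O'_r,\bY_Z)^{G'}\to\bbH^1(Z',\bF)^{G'}\to\bbH^1(Z',\bY_Z)^{G'}.
\]
The first term vanishes by Lemma \ref{lemma: open orbit}. The last term vanishes because $Z'$ is affine and $\bY_Z$ lies in negative degrees. Thus $\eta$ restricts to zero on $Z'$, and the claim gives $\eta_P=0$. Hence $\xi_P=0$, and $L=S_k$ by Lemma \ref{lemma: obstruction}(iii). So $I_k(T)=S_{\ge k}$, and all assertions follow.
\end{proof}

\subsection{Consequences and sharpness}
We first record two cases which depend only on the ranks occurring in the linear space.

\begin{corollary}\label{cor: constant rank}
The minors of size $k$ span $S_k$, and $\scrC_k(T)=\nu_k(P)$, in each of the following cases:
\begin{enumerate}[(i)]
\item the matrices $T(x)$ with $x\ne0$ all have the same rank $r\ge k$;
\item the matrices $T(x)$ with $x\ne0$ all have rank at least $k+\lfloor n_1/2\rfloor-1$.
\end{enumerate}
\end{corollary}
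\begin{proof}
In both cases $B_{k+q}(T)=\emptyset$ for $0\le q\le\min\{r-k,\lfloor n_1/2\rfloor-1\}$. The other inequalities in \eqref{eqn: hypothesis} are automatic.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{thm: main}, the Hilbert function of $\scrC_k(T)$ in every degree $t\ge1$ is
\[
\binom{tk+n_1-1}{n_1-1}-\operatorname{length}(\cO_P/\cI_B^t).
\]
\end{corollary}
\begin{proof}
Let $I=I_k(T)$. The value in question is $\dim(I^t)_{tk}$. A homogeneous ideal with $\dim S/I\le1$ satisfies $\reg I^t\le t\reg I$, by \cite{Cha,GGP}. Here $\reg I=k$, so the Hilbert function and the Hilbert polynomial of $S/I^t$ agree in degree $tk$.
\end{proof}

Every finite scheme occurs as a base scheme in Theorem \ref{thm: main}.

\begin{example}
Let $B\subseteq\bbP^e$ have finite length $p\le k$, and choose coordinates with $x_0\neq0$ on $B$. Let $M_i$ be the matrix of multiplication by $x_i/x_0$ on $H^0(\cO_B)$. The matrix $(x_11_p-x_0M_1\,|\cdots|\,x_e1_p-x_0M_e)$ presents $\cO_B$ on the chart $x_0\neq0$ and has rank $p$ where $x_0=0$. So its maximal minors define $B$. Adding $k-p$ diagonal blocks equal to the row $(x_0,\dots,x_e)$, we obtain a tensor with $r=n_2=k$ and $B_k(T)=B$.
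\end{example}

Next we show that no inequality in \eqref{eqn: hypothesis} can be relaxed.

\begin{proposition}\label{prop: sharp}
Let $1\le q\le\lfloor n_1/2\rfloor-1$. For every large $k$ there is a tensor with $\dim V_1=n_1$ and $r=k+q$ such that $B_k(T)=\emptyset$, $\dim B_{k+j}(T)<2j$ for $1\le j<q$, $\dim B_{k+q}(T)=2q$, and $L\ne S_k$.
\end{proposition}
\begin{proof}
Let $N$ be a general square matrix of size $k+q$ of linear forms on $\bbP^{2q+1}$. Then $B_{k+j}(N)$ has codimension $c^2$, where $c=q-j+1$, and is empty if $c^2>2q+1$. For $0\le j<q$ we have $2q+1-c^2\le2q+1-2c=2j-1$. For $j=q$ we obtain a hypersurface. There are $\binom{k+q}{q}^2$ minors of size $k$, and for large $k$ this is less than the number $\binom{k+2q+1}{2q+1}$ of monomials of degree $k$.

Now add variables $y_1,\dots,y_m$, with $m=n_1-2q-2$, and take $T=(N\,|\,y_11_{k+q}\,|\cdots|\,y_m1_{k+q})$. The supports of the base schemes do not change. Setting all $y_i=0$ shows that $L\ne S_k$.
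\end{proof}

Finiteness of $B_k(T)$ cannot be dropped either, even for nets.

\begin{example}\label{ex: fixed line}
For $k=3$ and
\[
T=\begin{pmatrix}z&0&-x&0\\0&z&0&-y\\0&0&y&-x\end{pmatrix}
\]
we have $L=z\cdot\langle x^2,y^2,xz,yz\rangle$. The cubic $xyz$ lies in the saturation of $I_3(T)$ but not in $L$. The variety $\scrC_3(T)$ is the non-normal surface $u_0u_3^2=u_1u_2^2$ in $\bbP^3$.
\end{example}

\section{Nets and webs}\label{sec: nets}

In this section $n_2$ and $n_3$ are arbitrary.

\subsection{Nets}
The following result removes the restrictions on the format from \cite[Sec.~4]{GK}.

\begin{theorem}\label{thm: nets}
Let $n_1=3$.
\begin{enumerate}[(i)]
\item If $B_k(T)$ is finite of degree $p$, then $p\le\binom{k+1}{2}$, and $\scrC_k(T)\subseteq\bbP^{k(k+3)/2-p}$ is the image of $\bbP^2$ under the system of all curves of degree $k$ containing $B_k(T)$.
\item Whenever it is defined, $\scrC_2(T)$ has minimal degree. It is a point, a line, a conic, a plane, a quadric cone in $\bbP^3$, a smooth quadric in $\bbP^3$, the cubic scroll $S_{(1,2)}\subseteq\bbP^4$, or the Veronese surface in $\bbP^5$.
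\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Theorem \ref{thm: main}(b). The bound on $p$ holds because $B_k(T)$ imposes independent conditions on forms of degree $k-1$.

For (ii), suppose first that $B=B_2(T)$ contains a curve. Then $L$ is spanned by one quadric, or it is a linear form times a space of linear forms. The image is a point, a line or a plane. Otherwise, by (i), $\deg B\le3$ and $L=I(B)_2$ has dimension $6-\deg B$. The images of these systems are listed in \cite[Lemma 4.1]{GK}. Degree $0$ gives the Veronese surface and degree $1$ the cubic scroll. Degree $2$ gives a quadric surface, which is smooth exactly when $B$ is reduced. Degree $3$ gives a conic if $B$ is a fat point, and a plane otherwise.
\end{proof}

\subsection{Webs}
For $n_1=4$, condition \eqref{eqn: hypothesis} fails exactly when the minors of size $k+1$ are not all zero and have a common factor. The degree of this factor determines how many forms are missing.

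\begin{theorem}\label{thm: webs}
Let $n_1=4$ and $B_k(T)=\emptyset$. If $r>k$, let $\delta$ be the degree of the greatest common divisor of the minors of size $k+1$. If $r=k$, let $\delta=0$.
\begin{enumerate}[(i)]
\item If $2\delta<k+4$, then $\scrC_k(T)=\nu_k(\bbP^3)$.
\item If $2\delta\ge k+4$, then $L$ has codimension $\binom{2\delta-k-1}{3}$ in $S_k$. Moreover, there is a form $\psi\in S^{2\delta-4}V_1^*$ such that $\scrC_k(T)$ is the projection of $\nu_k(\bbP^3)$ from the span of the partial derivatives of $\psi$ of order $2\delta-k-4$.
\end{enumerate}
\end{theorem}
\begin{proof}
The case $r=k$ is Corollary \ref{cor: constant rank}. Let $r>k$ and let $\Delta$ be the greatest common divisor. The complex $\bY_P$ lies in degrees at most $-2$, and its cohomology in degree $-2$ is the sheaf $\mathcal Q$ associated to $J_1\otimes_RS$. Since $\dim P=3$, we get $\bbH^1(\bY_P(j))=H^3(\mathcal Q(j))$ for all $j$.

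The kernel of the natural map $\mathcal Q\to\cO_P$ is supported on $B_{k+1}(T)$, which has dimension at most $2$. The image contains the squares of the minors of size $k+1$ and is contained in the square of their ideal. So it lies in $\Delta^2\cdot\cO_P(-2\delta)$, with equality outside a set of dimension at most $1$. Therefore
\[
\bbH^1(\bY_P(j))\simeq H^3(\cO_P(j-2\delta))\simeq S^{2\delta-j-4}V_1^*,
\]
where multiplication by elements of $S$ corresponds to differentiation. Let $\psi$ correspond to $\xi_P$. By Lemma \ref{lemma: obstruction}(iii), $L$ is the kernel of the surjection $S_k\to S^{2\delta-k-4}V_1^*$ given by $f\mapsto f\cdot\psi$. This gives the codimension of $L$. The space $L^\perp$ is the image of the transpose map, which sends $g\in S_{2\delta-k-4}$ to $g\cdot\psi$.
\end{proof}

Every value $0\le\delta\le k+1$ occurs: take the block diagonal sum of a general $\delta\times\delta$ matrix and $k+1-\delta$ rows $(x_0,\dots,x_3)$. For $k=2$ and $\delta=3$ we find the projection from one point described in \cite[Sec.~6]{GK}.

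\section{Characterization of collineation varieties via linear syzygies}\label{sec: syzygies}

We now drop all hypotheses on the base schemes. Let $\varphi=(f_0:\cdots:f_N):\bbP^e\dashrightarrow\bbP^N$ be given by linearly independent forms. A \emph{linear syzygy} is a vector of linear forms $(\ell_0,\dots,\ell_N)$ with $\sum\ell_if_i=0$. Following \cite{DHS}, we say that $\varphi$ has \emph{maximal linear rank} if it has $N$ linear syzygies which are independent at a general point.

\begin{theorem}\label{thm: characterization}
Let $X\subseteq\bbP^N$ be an irreducible nondegenerate variety of dimension $d\ge1$. The following are equivalent, up to a linear change of coordinates on $\bbP^N$:
\begin{enumerate}[(i)]
\item $X=\scrC_k(T)$ for some tensor $T$ and some $k$;
\item $X$ is the closed image of a map $\bbP^e\dashrightarrow\bbP^N$ of maximal linear rank;
\item $X=\scrC_N(T)$ for some $T\in\bbC^{d+1}\otimes\bbC^N\otimes\bbC^{N+1}$ such that $\mu_{N,T}:\bbP^d\dashrightarrow X$ is birational.
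\end{enumerate}
In particular, every collineation variety is rational.
\end{theorem}

The principle that linear syzygies force linear fibers is well known, see \cite{EU} and \cite[Thm.~3.2]{DHS}. It is applied in \cite[Sec.~6]{GK} to collineation varieties of dimension $n_1-1$.

\begin{proof}
Clearly (iii) implies (i). Assume (i), and let $x\in P\setminus B_k(T)$. By Theorem \ref{thm: AW}, $\bX_1\to\bX_0\to J_0\to0$ is a linear presentation. Since $J_0$ is trivial near $T(x)$, the values at $T(x)$ of the columns of $\bX_1\to\bX_0$ span all linear combinations of generic minors vanishing at $T(x)$. Restrict these columns to $P$ and express the minors in a basis of $L$. We obtain linear syzygies of $\mu_{k,T}$ whose values at $x$ span the hyperplane $\{f\in L:f(x)=0\}$. So $\mu_{k,T}$ has maximal linear rank, and (ii) holds.

Assume (ii), and call the map $\varphi$. Let $\Theta$ be an $N\times(N+1)$ matrix whose rows are independent linear syzygies. On a dense open set $U\subseteq\bbP^e$ we have $\varphi(x)=\ker\Theta(x)$. Thus the fiber of $\varphi|_U$ over $y$ is the intersection of $U$ with the linear space $\{x:\Theta(x)y=0\}$. The fiber through a general $x\in U$ has codimension $d$. Choose a linear space $\Pi\simeq\bbP^d$ meeting its closure only at $x$.

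The restriction of $\varphi$ to $\Pi\cap U$ has a fiber consisting of one point, so it is generically finite and dominates $X$. Its general fiber is finite and open in a linear space, hence is a single point. So $\varphi|_\Pi$ is birational onto $X$. By Cramer's rule, it is given by the signed maximal minors of $\Theta|_\Pi$. This proves (iii).
\end{proof}

\begin{corollary}
For a tensor of any format, a collineation variety of dimension one is a rational normal curve, and a second collineation variety of dimension two is a surface of minimal degree.
\end{corollary}
\begin{proof}
Apply the preceding proof to $\varphi=\mu_{k,T}$. It shows that $\scrC_k(T)$ is the $k$-th collineation variety of the restriction of $T$ to $\Pi$, which is a pencil or a net. Now use Theorems \ref{thm: main} and \ref{thm: nets}.
\end{proof}

\begin{corollary}\label{cor: surfaces}
A projective variety with a birational morphism onto a collineation variety is isomorphic to a collineation variety. In particular, a smooth projective surface is isomorphic to a collineation variety if and only if it is rational.
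\end{corollary}
\begin{proof}
Let $\pi:\widetilde X\to X$ be the morphism, and let $\varphi:\bbP^d\dashrightarrow X$ be birational of maximal linear rank. Put $\mathcal L=\pi^*\cO_X(1)$. Let $x\in\bbP^d$ be general and let $y=\pi^{-1}\varphi(x)$. The space $L_y$ of linear forms vanishing at $\pi(y)$ generates $\cI_y\otimes\mathcal L$. By Serre vanishing, for a sufficiently ample line bundle $\mathcal A$ we have
\[
L_y\cdot H^0(\mathcal A)=H^0(\cI_y\otimes\mathcal L\otimes\mathcal A),
\]
and $\mathcal L\otimes\mathcal A$ is very ample. Embed $\widetilde X$ by $|\mathcal L\otimes\mathcal A|$. Multiplying the linear syzygies of $\varphi$ by sections of $\mathcal A$ gives linear syzygies of $\pi^{-1}\varphi$. Their values at $x$ span the space displayed above, which is a hyperplane in $H^0(\mathcal L\otimes\mathcal A)$. Hence Theorem \ref{thm: characterization} applies.

A smooth rational surface has a birational morphism onto $\bbP^2$ or onto a Hirzebruch surface. So it has one onto $\bbP^2$, a smooth quadric, or the cone over a rational normal curve of degree $n\ge2$. The first two are collineation varieties by \cite[Thm.~4.2]{GK}. The cone is parameterized by $(x^n:x^{n-1}y:\cdots:y^n:x^{n-1}z)$. This map has the $n$ linear syzygies of the binary monomials, together with $z\cdot x^n=x\cdot x^{n-1}z$, so it has maximal linear rank.
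\end{proof}

For singular surfaces, rationality is not sufficient.

\begin{example}
Let $X=\{wF_3(x,y,z)=F_4(x,y,z)\}\subseteq\bbP^3$, where $F_i$ is general of degree $i$. This is a normal rational surface. Blowing up its triple point $o$ gives a smooth surface with an elliptic exceptional curve. Birational maps between smooth surfaces contract only rational curves. So every birational map $\varphi:\bbP^2\dashrightarrow X$ contracts to $o$ a plane curve $C$ of geometric genus one.

Fix any embedding of $X$, and let $\Theta$ be a matrix of linear syzygies of $\varphi$. The vector of linear forms $\Theta\cdot o$ vanishes on $C$, hence identically. Thus $\ker\Theta(u)$ contains both $o$ and $\varphi(u)$ for general $u$, and $\varphi$ does not have maximal linear rank. By Theorem \ref{thm: characterization} and its proof, $X$ is not isomorphic to a collineation variety.
\end{example}

\section{Future directions}

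We do not know whether the lower bound on $r$ in Theorem \ref{thm: main}(b) is necessary. The first open case is a web with $r=k<\min\{n_2,n_3\}$ and a nonempty finite base scheme. The argument for case (a) takes place outside $D_{k-1}$, and it does not control what happens at the base points.

Theorem \ref{thm: characterization} describes the collineation varieties for all $k$ at once. It does not give the least $k$ for which a given variety occurs. A related problem is to determine which finite schemes of degree greater than $k$ are of the form $B_k(T)$.

Finally, Corollary \ref{cor: surfaces} suggests asking whether every smooth projective rational variety is isomorphic to a collineation variety. We have proved this only in dimension at most two.

\end{document}
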